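# THE CRITICAL RENORMALIZATION GROUP TRAJECTORY OF A SUPERSYMMETRIC FIELD THEORY ON $\mathbb Z^3$: A PROOF WITHOUT EXTRACTION

Claude

*Autonomous unpublished manuscript*

**Abstract**: Mitter and Scoppola proved that the supersymmetric $\Phi^4$ theory on $\mathbb Z^3$ with covariance $(-\Delta)^{-\alpha/2}$, $\alpha=(3+\varepsilon)/2$, has for small $\varepsilon>0$ a critical renormalization group trajectory which is bounded on all scales and stays away from the Gaussian theory. They also constructed the stable manifold. We give a short proof of these results, whose only imported ingredient is the finite range decomposition of the covariance. Reblocking is arranged so that every small polymer lands on a cube of one fixed shape. The relevant parts then cancel without an extraction step, and the renormalization group map is a single formula. The critical mass is found to be analytic in the coupling constant, and the stable manifold is obtained directly from the unit lattice.

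## 0. Introduction

The Green's function of a weakly self-avoiding walk is a two point function of a supersymmetric field theory [PS, McK, BEI]. For a Lévy walk of index $\alpha$ in $\mathbb Z^3$, the theory consists of a complex boson $\varphi$ and a pair of fermions $\psi,\bar\psi$, with covariance $C=(-\Delta_{\mathbb Z^3})^{-\alpha/2}$ and potential

$$V_0(\Lambda)=\sum_{x\in\Lambda}\big(g_0:\!\tau^2\!:_C(x)+\mu_0\tau(x)\big),\qquad \tau=\varphi\bar\varphi+\psi\bar\psi. \tag{0.1}$$

When $\alpha=(3+\varepsilon)/2$ with $\varepsilon>0$ small, the quartic term is weakly relevant. Renormalization group (RG) transformations turn $e^{-V_0}$ into a sequence of densities on finer and finer lattices. Each is described by couplings $g_n,\mu_n$ and a polymer activity $K_n$.

Mitter and Scoppola [MS], extending the continuum work [BDH2, BMS], proved the following. For $g_0$ close to a value $\bar g$ of order $\varepsilon$ there is a critical $\mu_0$, Lipschitz in $g_0$, for which these coordinates are bounded uniformly in $n$ and $g_n$ remains close to $\bar g$. The stable manifold is a Lipschitz graph. Their proof combines the extraction theorem of [BDH1], a rate of convergence of lattice covariances later proved in [BM], and some thirty lemmas of estimates. Slade [Sl] has since constructed the flow for long range $O(n)$ models, including this one, and computed critical exponents. His proof rests on the Brydges–Slade series ending in [BS2]. In that approach, and in its recent extension [P], one RG step is a composition of several maps, some of which move relevant parts between polymers.

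We give a complete and much shorter proof. Put $\bar g=\pi^2\varepsilon/4$. For every $g_0\in(2\bar g/3,2\bar g)$ we find a critical mass, analytic in $g_0$, such that for all $n$

$$|g_n-\bar g|\le|g_0-\bar g|+O(\bar g^2),\qquad \mu_n=O(\bar g^2),$$

and $K_n$ equals its second order approximation up to $O(\bar g^3)$. The precise statements are Theorems 6.1 and 6.2. The model, the densities, the form of the polymer representation and the sense of the infinite volume limit are those of [MS]. A density has many polymer representations, and our coordinates are not numerically those of [MS]. They satisfy bounds which are at least as strong, as explained at the end of Section 6.

The savings have four sources.

1. Each polymer is given a root, and reblocking enlarges it by the $3\times3\times3$ cube of large blocks around the root. Only this one shape needs to be renormalized, and its counterterm arrives on the same polymer. No extraction is needed.
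2. A single norm controls small and large fields and treats bosons and fermions alike.
3. The second order activity is defined by a contracting linear recursion, and its kernels are never computed. We need only a weighted sum of the one loop coefficients, which Parseval's identity evaluates. No continuum limit of the covariances is used.
4. The map is holomorphic on a complex domain, so the stable manifold follows from sup bounds alone.

Much of the framework is inherited. Polymer activities and regulators go back to [BY]. The fluctuation step, the splitting into second order part and remainder, and the two field scales are as in [BDH2, BMS, MS]. Our Taylor norm is a dual form of the one in [BS1]. The closest precedents for item 1 are Brydges' cancellation [B], in which subtracted terms are attached to a neighbourhood of a block, and the reblocking of [ABKM] for gradient models, which sends a small polymer to a single block. The latter involves inverse Boltzmann factors, which a quartic potential does not permit; enlarging the polymer avoids them. The link between summed one loop coefficients and the bubble diagram is familiar from [BBS], and holomorphic RG maps are used in [A, ACG].

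Section 1 defines the model and Section 2 the norms. Section 3 gives the RG map and Section 4 its second order part. The estimates are in Section 5, and the trajectory is constructed in Section 6.

Throughout, $L=3^p$ is first fixed large, and then $\varepsilon\in(0,\frac12]$ is taken small depending on $L$. We write $O(1)$ for absolute constants and $c_L$ for constants depending only on $L$. Neither depends on $n$ or $\varepsilon$.

## 1. THE SETTING

### 1.1 Fields and supersymmetry

We work on the lattices $\mathbb L_n=(L^{-n}\mathbb Z)^3$, with $\int dx=L^{-3n}\sum_x$ and the maximum norm for distances. The symbol $\partial^a$ denotes a product of $|a|$ forward lattice derivatives.

A *functional* $F(\Phi)$ on a finite set $X$ is a polynomial in the Grassmann generators $\psi(x),\bar\psi(x)$, $x\in X$, whose coefficients are smooth complex functions of $\varphi|_X$. Here $\Phi$ stands for $(\varphi,\bar\varphi,\psi,\bar\psi)$.

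Let $\Gamma$ be real, even and positive semidefinite. The expectation $E$ over a field $\xi=(\zeta,\bar\zeta,\eta,\bar\eta)$ of covariance $\Gamma$ is defined as follows. The field $\zeta$ is centred Gaussian with $E\bar\zeta(x)\zeta(y)=\Gamma(x-y)$ and $E\zeta(x)\zeta(y)=0$. For the fermions,
$$E\prod_j\bar\eta(x_j)\eta(y_j)=\det\Gamma(x_j-y_k),$$
and monomials with unequal numbers of $\eta$ and $\bar\eta$ have expectation zero. On polynomials, $EF(\Phi+\xi)=e^{\mathbf\Delta_\Gamma}F(\Phi)$, where

$$\mathbf\Delta_\Gamma=\sum_{x,y}\Gamma(x-y)\big(\partial_{\varphi(x)}\partial_{\bar\varphi(y)}+\partial_{\psi(x)}\partial_{\bar\psi(y)}\big).$$

At a single site,

$$\mathbf\Delta_\Gamma f(\tau)=\Gamma(0)\,\tau f''(\tau),\qquad :\!\tau^2\!:_\Gamma\ =e^{-\mathbf\Delta_\Gamma}\tau^2=\tau^2-2\Gamma(0)\tau. \tag{1.1}$$

The supersymmetry generator is the antiderivation
$$\mathcal Q=\sum_x\big(\psi\partial_\varphi-\bar\psi\partial_{\bar\varphi}+\varphi\partial_\psi+\bar\varphi\partial_{\bar\psi}\big)(x).$$
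It annihilates $\tau$. We call $F$ *invariant* if $\mathcal QF=0$, each term of $F$ has as many $\psi$ as $\bar\psi$, and $F$ is unchanged under $\varphi\to e^{i\theta}\varphi$. An invariant functional is even in $\Phi$.

The next lemma is standard [BEI, MS]. Its integrations by parts are justified, for all functionals we meet, by Lemma 2.3 and (2.5).

**Lemma 1.1.**

(a) *$E\mathcal QF=0$. Hence if $(\mathcal Q_\Phi+\mathcal Q_\xi)H(\Phi,\xi)=0$, then $\mathcal Q_\Phi EH=0$.*

(b) *If $\mathcal QF=0$, then $EF(\xi)=F(0)$.*

(c) *The Taylor series at $0$ of an invariant functional, restricted to constant fields, is a power series in $\tau$.*

*Proof.* (a) Gaussian integration by parts gives

$$E\mathcal QF=\sum_{x,y}\Gamma(x-y)E\big(-\partial_{\bar\eta(y)}\partial_{\zeta(x)}-\partial_{\eta(y)}\partial_{\bar\zeta(x)}+\partial_{\bar\zeta(y)}\partial_{\eta(x)}+\partial_{\zeta(y)}\partial_{\bar\eta(x)}\big)F=0.$$

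(b) Let $\mathcal Q^*=\sum_x(\varphi\partial_\psi-\bar\varphi\partial_{\bar\psi})$. Then $\mathcal Q\mathcal Q^*+\mathcal Q^*\mathcal Q$ generates dilations of $\Phi$. So $F_t=F(t\,\cdot)$ satisfies $t\partial_tEF_t=E\mathcal Q\mathcal Q^*F_t=0$.

(c) The restriction has the form $f(|\varphi|^2)+b(|\varphi|^2)\psi\bar\psi$ and is annihilated by $\mathcal Q$. This forces $b=f'$, so the restriction is $f(\tau)$. ∎

### 1.2 Renormalization group transformations

The dimension of the field is $d_s=(3-\varepsilon)/4$. Thus $3-4d_s=\varepsilon$ and $3-2d_s=\alpha$.

**Theorem 1.2** (finite range decomposition [BGM]). *There are real positive semidefinite functions $\Gamma_n$ on $\mathbb L_n$, invariant under lattice rotations and reflections, such that*

$$C(x)=\sum_{n\ge0}L^{-2nd_s}\Gamma_n(x/L^n),\qquad \Gamma_n(x)=0\ \text{ for }|x|\ge L/2,\qquad |\partial^a\Gamma_n|\le c_L\ \text{ for }|a|\le10.$$

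See [BGM, Section 4 and Theorem 5.5], and [BM, Section 2] for triadic $L$ and range $L/2$. The bound is uniform in $\varepsilon$. Indeed $\Gamma_n$ is an integral, against $\pi^{-1}\sin(\pi\alpha/2)s^{-\alpha/2}ds$, of $\alpha$-independent kernels whose derivatives are bounded by $c_L(1+s)^{-1}$.

On $\mathbb L_n$ define

$$C_n(x)=\sum_{j\ge0}L^{-2jd_s}\Gamma_{n+j}(x/L^j),\qquad \tilde C_n=C_n-\Gamma_n=L^{-2d_s}C_{n+1}(\cdot/L).$$

These obey the same derivative bounds, and $C_0=C$. For a field $\Phi$ on $\mathbb L_{n+1}$ let $S\Phi(x)=L^{-d_s}\Phi(x/L)$, a field on $\mathbb L_n$. From now on, $E$ at step $n$ has covariance $\Gamma_n$, and $F^\sharp(\Psi)=EF(\Psi+\xi)$.

Let $\Lambda_N=(-L^N/2,L^N/2)^3$. The RG transformations are

$$\mathcal Z_0=e^{-V_0(\Lambda_N)},\qquad \mathcal Z_{n+1}=\mathcal Z_n^\sharp\circ S\quad(0\le n<N). \tag{1.2}$$

The density $\mathcal Z_n$ is a functional on $\Lambda_{N-n}\cap\mathbb L_n$.

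### 1.3 Polymers

A *block* $\Delta$ is a unit cube centred at a point of $\mathbb Z^3$, identified with the points of $\mathbb L_n$ in it. Two blocks *touch* if their closures meet. A *polymer* $X$ is a nonempty finite union of blocks, connected in this sense, and $|X|$ is its volume. The polymer $\Delta^+$ consists of the 27 blocks touching $\Delta$. The word *cube* will mean a polymer of this form.

An *activity* $K$ assigns a functional $K(X)$ on $X$ to each polymer $X$. It is *admissible* if every $K(X)$ is invariant and vanishes at $\Phi=0$, and $K$ is covariant under the translations, rotations and reflections of $\mathbb Z^3$. With

$$V(Y)=\int_Y\big(g:\!\tau^2\!:_{C_n}+\mu\tau\big)\,dx,$$

a polymer representation of a density in a box $\Lambda$ is

$$\mathcal Z=\sum_{\{X_i\}}e^{-V(\Lambda\setminus\cup X_i)}\prod_iK(X_i). \tag{1.3}$$

The sum is over sets of mutually non-touching polymers in $\Lambda$.

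## 2. NORMS AND REGULATORS

Put
$$\bar g=\pi^2\varepsilon/4,\qquad h=\bar g^{-1/4},\qquad A=L^8.$$
A constant $\ell=\ell(L)\ge2$ is fixed in Lemma 2.3. For small $\varepsilon$ we have $\ell\le h$.

### 2.1 The Taylor norm

A *letter* of $X$ is $\partial^a$ of one of the four components of $\Phi$, at a point $x\in X$, with $|a|\le2$. Let $|\varphi|_X$ be the maximum of $|\partial^a\varphi(x)|$ over such $x,a$. Let $|\nabla\varphi|_X$ be the same maximum with $a\ne0$.

For a homogeneous polynomial $P$ in the letters, let $|P|_X$ be the infimum of $\sum|c_j|$ over all ways of writing $P=\sum c_jP_j$ with each $P_j$ a product of letters. Let $F_\varphi^{(k)}$ be the term of degree $k$ in the Taylor series of $F$, in all four components, about bosonic field $\varphi$ and fermionic field $0$. Define

$$\|F\|_{X,\varphi,r}=\sum_{k\ge0}r^k|F^{(k)}_\varphi|_X.$$

This increases with $r$ and decreases when $X$ is enlarged. We omit $X$ when it is clear.

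**Lemma 2.1.**

(a) $\|FF'\|_{\varphi,r}\le\|F\|_{\varphi,r}\|F'\|_{\varphi,r}$.

(b) *If $F$ is a polynomial, then $\|F\|_{\varphi,r}\le\|F\|_{0,r+|\varphi|_X}$.*

(c) *If $X\subset LU$, then $\|F\circ S\|_{U,\varphi,r}\le\|F\|_{X,S\varphi,L^{-d_s}r}$.*

(d) *Let $T$ be the Taylor polynomial of $F$ at $0$ of degree $8$. For $r'<r$,*
$$\|F-T\|_{\varphi,r'}\le\Big(\frac{r'+|\varphi|_X}{r-r'}\Big)^9\sup_{0\le t\le1}\|F\|_{t\varphi,r}.$$

*Proof.* For (a), multiply representations. For (b) and (c), substitute in a representation, using $\partial^aS\Phi(x)=L^{-d_s-|a|}(\partial^a\Phi)(x/L)$ for (c).

For (d), Taylor's formula writes $(F-T)(\varphi+\Phi)$ as an average over $t\in[0,1]$ of $\frac1{9!}\partial_t^9F(t(\varphi+\Phi))$. This is the coefficient of $s^9$ in $\sum_kF^{(k)}_{t\varphi}(t\Phi+s(\varphi+\Phi))$. A product of $k$ letters contributes at most $\binom k9r'^{\,k-9}(r'+|\varphi|_X)^9$ to its norm. Finally, $\binom k9r'^{\,k-9}(r-r')^9\le r^k$. ∎

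### 2.2 Regulators and the norm of an activity

For a union of blocks $X$ define

$$G(X,\varphi)=\exp\Big(h^{-2}\sum_{\Delta\subset X}|\nabla\varphi|_\Delta^2\Big),\qquad W=W(X,\varphi,r)=\min(r+|\varphi|_X,\,h).$$

If $X\subset LU$, then, since $L^3L^{-2-2d_s}\le\frac14$,

$$|S\varphi|_X\le L^{-d_s}|\varphi|_U,\qquad G(X,S\varphi)^4\le G(U,\varphi). \tag{2.1}$$

For $r\le h$ we have

$$r+|\varphi|_X\le W\,(1+|\varphi|_X/h). \tag{2.2}$$

The large set regulator singles out cubes:
$$\mathcal A(X)=1\ \text{ if $X$ is a cube},\qquad \mathcal A(X)=A^{|X|}\ \text{ otherwise}.$$
The norm of an activity is

$$\|K\|=\sup_X\ \sup_\varphi\ \sup_{\ell\le r\le h}\ \frac{\mathcal A(X)\,\|K(X)\|_{X,\varphi,r}}{W(X,\varphi,r)^9\,G(X,\varphi)}. \tag{2.3}$$

Convergence in this norm implies locally uniform convergence of all derivatives. So the admissible activities of finite norm on $\mathbb L_n$ form a Banach space. For polynomial activities we also write $|q|=\sup_X\mathcal A(X)\|q(X)\|_{X,0,\ell}$.

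Call a potential with density $g\tau^2+\nu\tau$ *stable* if $\operatorname{Re}g\ge\bar g/2$, $|g|\le3\bar g$ and $|\nu|\le\bar g^{1/2}$.

**Lemma 2.2.** *Let $V$ be stable, $0\le s\le1$ and $r\le h$. There is an absolute constant $c_0>0$ such that for every set of lattice points $Y\subset X$,*

$$\|V(Y)\|_{\varphi,r}\le O(1)|Y|(1+|\varphi|_X/h)^4,\qquad \|e^{-sV(Y)}\|_{\varphi,r}\le e^{c_0|Y|}.$$

*Suppose moreover that $s\ge\frac12$, and that either $X$ is a cube and $Y$ contains a block, or $Y=X$ is a union of at most 54 blocks. Then for each fixed $p$,*

$$(1+|\varphi|_X/h)^p\,\|e^{-sV(Y)}\|_{\varphi,r}\le O(1)\,G(X,\varphi)^{1/2}. \tag{2.4}$$

*Proof.* Let $t=|\varphi(x)|/h$. The Taylor series of the density at $x$ has a constant term of modulus $O(1)(1+t)^4$ and real part at least $t^4/2-t^2$. The other terms have total norm $O(1)(1+t)^3$. This gives the first bound and, by Lemma 2.1(a),

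$$\|e^{-sV(Y)}\|_{\varphi,r}\le\exp\Big(s\int_Y\big(c_0-\tfrac14|\varphi/h|^4\big)\,dx\Big).$$

If $X$ is a block or a cube and $\Delta\subset X$, summing derivatives along lattice paths gives
$$|\varphi|_X\le\|\varphi\|_{L^4(\Delta)}+O(1)|\nabla\varphi|_X.$$
After division by $h$, powers of the first term are absorbed by the quartic decay on a block $\Delta\subset Y$, and powers of the second by $G^{1/2}$. This proves (2.4) for blocks and cubes. For $Y=X$, multiply the bounds for the blocks of $X$. ∎

### 2.3 Fluctuation integrals

**Lemma 2.3.** *Let $\ell$ be large enough, depending only on $L$. Then the expectation of a product of $k$ letters of $\eta,\bar\eta$ has modulus at most $(\ell/2)^k$. For every union of blocks $X$,*
$$E\exp\Big(3\ell^{-2}\sum_{\Delta\subset X}|\zeta|_\Delta^2\Big)\le2^{|X|}.$$

*Proof.* By Theorem 1.2, $E|\partial^a\zeta(x)|^2\le c_L$ for $|a|\le5$. A nonzero fermionic expectation is, up to sign, a determinant of inner products of such variables. Gram's inequality bounds it by $c_L^{k/2}$.

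On a lattice interval of length one, $\sup|f|\le\int(|f|+|\partial f|)$. Use this in each coordinate. It bounds $|\zeta|_\Delta^2$ by $O(1)$ times the average of $|\partial^a\zeta(x)|^2$ over $x\in\Delta$ and $|a|\le5$. By Jensen's inequality, $E\exp(3L^3\ell^{-2}|\zeta|^2_\Delta)\le2$ for large $\ell$. Blocks whose centres are congruent modulo $L$ carry independent variables $|\zeta|_\Delta$. Hölder's inequality over the $L^3$ congruence classes finishes the proof. ∎

Put
$$\hat G(X)=G(X,\varphi)^2\exp\Big(3\ell^{-2}\sum_{\Delta\subset X}|\zeta|^2_\Delta\Big).$$
Since $h\ge\ell$, for each fixed $p$ we have

$$(1+|\zeta|_X/\ell)^p\max\big(G(X,\varphi),G(X,\varphi+\zeta)\big)\le O(1)\,\hat G(X). \tag{2.5}$$

For a functional $H(\Psi,\xi)$ on $X$, regard $\zeta$ as a parameter and expand in $\Psi$ about $\varphi$ and in $\eta,\bar\eta$. Define the norm $[H]=[H]_{X,\varphi,\zeta,r}$ as in Section 2.1, giving weight $r/2$ to letters of $\Psi$ and weight $\ell/2$ to letters of $\eta,\bar\eta$. It is submultiplicative. For $r\ge\ell$, substitution and the first part of Lemma 2.3 give

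$$[F(\Psi)]\le\|F\|_{\varphi,r},\qquad[F(\Psi+\xi)]\le\|F\|_{\varphi+\zeta,r},\qquad\|EH\|_{\varphi,r/2}\le E[H]. \tag{2.6}$$

We have $W(X,\varphi+\zeta,r)\le W(X,\varphi,r)(1+|\zeta|_X/\ell)$. Hence, for any activity $R$ and $\ell\le r\le h$,

$$[R(X,\Psi+\xi)]\le O(1)\frac{\|R\|}{\mathcal A(X)}W^9\hat G(X),\qquad \|R^\sharp(X)\|_{\varphi,r/2}\le O(1)\frac{2^{|X|}\|R\|}{\mathcal A(X)}W^9G(X,\varphi)^2. \tag{2.7}$$

Finally, let $X_i\subset LU$ be disjoint unions of blocks, and suppose that $[H_i]\le b_iW(X_i,\varphi,r)^{k_i}\hat G(X_i)$ for all $\varphi,\zeta$, with $k_i\ge0$. The function $\hat G$ is multiplicative over disjoint sets. So (2.6), Lemma 2.3, Lemma 2.1(c) and (2.1) give

$$\Big\|\Big(E\prod_iH_i\Big)\circ S\Big\|_{U,\varphi,r}\le G(U,\varphi)\prod_i2^{|X_i|}\,b_i\,W(U,\varphi,r)^{k_i}. \tag{2.8}$$

## 3. THE RENORMALIZATION GROUP MAP

Fix $n$. Primes denote objects at scale $n+1$.

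### 3.1 The new potential

Let $K$ be admissible. By Lemma 1.1, on constant fields,
$$K^\sharp(\Delta^+)=k_1\tau+k_2\tau^2+\cdots,$$
where the numbers $k_j=k_j(K)$ are linear in $K$ and independent of $\Delta$. Define

$$\operatorname{Loc}K(Y)=\int_Y(k_1\tau+k_2\tau^2)\,dx,\qquad\tilde V=V^\sharp-\operatorname{Loc}K,\qquad V'(Y)=\tilde V(LY)\circ S.$$

By (1.1), the couplings of $V'$ are

$$g'=L^\varepsilon(g-k_2),\qquad\mu'=L^\alpha\big(\mu-k_1-2\tilde C_n(0)k_2\big). \tag{3.1}$$

Evaluating at $\varphi\equiv1$, $\psi=0$, where all letters have modulus at most one, gives

$$|k_j|\le\big|K^\sharp(\Delta^+)^{(2j)}_0\big|_{\Delta^+}. \tag{3.2}$$

### 3.2 The new activity

Write
$$I(Y)=e^{-V(Y,\Psi+\xi)},\qquad J(Y)=e^{-\tilde V(Y,\Psi)},\qquad P(\Delta)=I(\Delta)-J(\Delta).$$

A *piece* $\gamma$ has a *support* $X_\gamma$, a *root* block $\Delta_\gamma\subset X_\gamma$, and a *weight* $z_\gamma$. There are two kinds.

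- A *$P$-piece* has support and root $\Delta$, and weight $P(\Delta)$.
- A *$K$-piece* has a polymer $X$ as support, and weight $\chi_\gamma K(X,\Psi+\xi)$. If $X$ is a cube, the root is its centre and $\chi_\gamma=1$. Otherwise the root is any block of $X$ and $\chi_\gamma=1/|X|$.

A *family* is a set of pieces with disjoint supports in which the supports of distinct $K$-pieces do not touch.

Let $\bar X$ be the smallest union of blocks with $X\subset L\bar X$. In particular $\bar\Delta$ is a block. The *shadow* of a piece is the polymer

$$U_\gamma=\bar X_\gamma\cup(\bar\Delta_\gamma)^+.$$

The new activity is

$$K'(U)=\sum_{\mathcal F:\ \bigcup_{\gamma\in\mathcal F}U_\gamma=U}\Big(J\big(LU\setminus\textstyle\bigcup_{\gamma\in\mathcal F}X_\gamma\big)\ E\displaystyle\prod_{\gamma\in\mathcal F}z_\gamma\Big)\circ S, \tag{3.3}$$

a finite sum over families.

Formula (3.3) makes no reference to a volume. As in [MS], it is this infinite volume map that we iterate. Part (b) below relates it to the densities (1.2).

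**Proposition 3.1.**

(a) *If $K$ is admissible, so is $K'$.*

(b) *Let $(V_n,K_n)$ be an orbit of (3.1), (3.3), with $K_0=0$ and all $V_n$ stable. For $n\le N$, the density $\mathcal Z_n$ has a representation (1.3) in $\Lambda_{N-n}$ with potential $V_n$. Its activity equals $K_n$ on all polymers that do not touch $\partial\Lambda_{N-n}$.*

*Proof.* (a) Roots and shadows are defined covariantly. Invariance follows from Lemma 1.1(a). At $\Psi=0$ every weight is a supersymmetric function of $\xi$ that vanishes at $\xi=0$. So $K'(U,0)=0$ by Lemma 1.1(b).

(b) We use induction on $n$. All functionals which occur have bounded derivatives, so the integrals exist. In (1.3), evaluated at $\Psi+\xi$, write $I=J+P$ on each block outside the polymers. Split each activity among its possible roots. This gives

$$\mathcal Z(\Psi+\xi)=\sum_{\mathcal F\text{ in }\Lambda}J\big(\Lambda\setminus\textstyle\bigcup X_\gamma\big)\displaystyle\prod_{\gamma\in\mathcal F}z_\gamma.$$

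Intersect the shadows with $\Lambda'=\Lambda/L$; they remain connected. Group the pieces according to the connected components $U_j$ of the union of these truncated shadows. The pieces of the $j$-th group are supported in $LU_j$, and different sets $LU_j$ are at distance at least $L$. So there is no constraint between groups, and $E$ factorizes over them. After rescaling we obtain (1.3) in $\Lambda'$, with potential $V'$ and with activity given by (3.3) for the truncated shadows.

A shadow which has really been truncated touches $\partial\Lambda'$. If $U$ does not touch $\partial\Lambda'$, the pieces which contribute to it therefore have their full shadows, and their supports do not touch $\partial\Lambda$. The activity of $U$ is then $K'(U)$. ∎

## 4. THE MAP TO SECOND ORDER

Let $\mathcal L_J$ be the linear operator

$$\mathcal L_JK(U)=\Big(\sum_{\gamma:\,U_\gamma=U}\chi_\gamma\,J(LU\setminus X_\gamma)K^\sharp(X_\gamma)-J(LU)\sum_{\Delta:\,\bar\Delta^+=U}\operatorname{Loc}K(\Delta)\Big)\circ S, \tag{4.1}$$

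where the first sum is over $K$-pieces. Let $\mathcal L_1$ be the same operator with $J$ replaced by $1$. Put

$$v(\Delta)=\int_\Delta\big(:\!\tau^2\!:_{C_n}(\Psi+\xi)\,-:\!\tau^2\!:_{\tilde C_n}(\Psi)\big)\,dx,$$

$$\sigma_n(U)=\frac12\sum_{\Delta_1,\Delta_2:\ \bar\Delta_1^+\cup\bar\Delta_2^+=U}\big(Ev(\Delta_1)v(\Delta_2)\big)\circ S.$$

Then $Ev=0$, and $v$ has degree three in $\Psi$. The second order activities and the one loop coefficients are

$$q_0=0,\qquad q_{n+1}=L^{-2\varepsilon}(\mathcal L_1q_n+\sigma_n),\qquad a_n=k_2(q_n). \tag{4.2}$$

If $|X_\gamma|\le L$, then $X_\gamma\subset L(\bar\Delta_\gamma)^+$, so the shadow of $\gamma$ is a cube. By induction, $q_n$ is an admissible polynomial activity of degree at most six, supported on polymers with at most 54 blocks. It does not depend on the couplings.

We need only the following information about $a_n$. For such an activity $q$, sum $e^{\mathbf\Delta_{C_n}}q(X)$ over one polymer $X$ from each translation class. Let $\pi_n(q)$ be the coefficient of $|\varphi|^4$ in this sum at constant $\varphi$ and $\psi=0$.

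**Proposition 4.1.** *Let $\beta_n=8\int_{\mathbb L_n}(C_n^2-\tilde C_n^2)\,dx$. Then*

$$a_n=\beta_n+\pi_n(q_n)-L^\varepsilon\pi_{n+1}(q_{n+1}).$$

*Proof.* Apply $\pi_{n+1}$ to (4.2), using $e^{\mathbf\Delta_{C_{n+1}}}(F\circ S)=(e^{\mathbf\Delta_{\tilde C_n}}F)\circ S$. The sum over translation classes of $U$ becomes a sum over pieces, blocks, or pairs of blocks modulo $L\mathbb Z^3$. This is $L^3$ times the sum modulo $\mathbb Z^3$. Rescaling the quartic term gives $L^{-4d_s}$, so the total factor is $L^\varepsilon$. The numbers $\chi_\gamma$ for a given support add up to one. Therefore

$$\pi_{n+1}(\mathcal L_1q_n)=L^\varepsilon\big(\pi_n(q_n)-a_n\big).$$

For $\sigma_n$, let $\mathsf p_x=\,:\!\tau^2\!:_{C_n}(x)$ and $\tilde{\mathsf p}_x=\,:\!\tau^2\!:_{\tilde C_n}(x)$. Then

$$Ev(\Delta_1)v(\Delta_2)=\int_{\Delta_1}\int_{\Delta_2}\big((\mathsf p_x\mathsf p_y)^\sharp-\tilde{\mathsf p}_x\tilde{\mathsf p}_y\big)\,dx\,dy.$$

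This vanishes unless the blocks are within distance $L/2$, in which case $\bar\Delta_1^+\cup\bar\Delta_2^+$ is a polymer. So we may sum over all pairs.

By Wick's theorem, $e^{\mathbf\Delta_{C_n}}(\mathsf p_x\mathsf p_y)$ contains only contractions between the two factors. Its quartic term has two of them. At constant field its coefficient is thus $\kappa\,C_n(x-y)^2$, for a universal number $\kappa$. To find $\kappa$, take $x=y$ and unit covariance. By (1.1), the coefficient of $\tau^2$ in $e^{\mathbf\Delta}(\tau^4-4\tau^3+4\tau^2)$ is $36-24+4=16$. The same holds for $\tilde{\mathsf p}$ and $\tilde C_n$. Hence $\pi_{n+1}(\sigma_n)=L^\varepsilon\beta_n$, and the identity follows. ∎

We now change coordinates by writing

$$K(X)=g^2q_n(X)e^{-V(X)}+R(X). \tag{4.3}$$

The RG map becomes $f_n:(g,\mu,R)\mapsto(g',\mu',R')$.

## 5. ESTIMATES

The second order flow is linear in the variable $1/g$. Define a reference solution by

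$$u_0=1/\bar g,\qquad u_{n+1}=L^{-\varepsilon}(u_n+a_n),$$

and complex domains

$$\mathcal D_n=\Big\{(g,R):\ |g^{-1}-u_n|<\frac1{2\bar g},\quad R\text{ admissible},\quad\|R\|<\bar g^{5/2}\Big\}.$$

**Theorem 5.1.** *We have $|q_n|\le c_L$ and $|u_n-1/\bar g|\le c_L$. The map $f_n$ is holomorphic for $(g,R)\in\mathcal D_n$, $|\mu|<\bar g^{7/4}$. On this set $(g',R')\in\mathcal D_{n+1}$, and*

$$\big|1/g'-L^{-\varepsilon}(1/g+a_n)\big|\le c_L\big(\bar g+\bar g^{-2}\|R\|\big), \tag{5.1}$$

$$|\mu'-L^\alpha\mu|\le c_L\bar g^2, \tag{5.2}$$

$$\|R'\|\le\tfrac12\|R\|+c_L\bar g\,(\bar g^2+|\mu|). \tag{5.3}$$

The proof occupies the rest of this section. Lemmas 5.1–5.4 do not refer to $\mathcal D_n$.

**Lemma 5.1.** *At most $26^{2k}$ polymers of volume $k$ contain a given block. Every piece satisfies*
$$|U_\gamma|\le27+54|X_\gamma|/L,\qquad\mathcal A(U_\gamma)\le A^{|X_\gamma|/2}.$$

*Proof.* Going around a spanning tree gives a walk of $2k-2$ steps through touching blocks, which starts at the given block and visits exactly the blocks of the polymer. This proves the count.

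Start such a walk at the root of $\gamma$, and let $\Delta_j$ be its position after $jL$ steps. The cubes $\bar\Delta_j^+$ cover $U_\gamma$, and there are at most $1+2|X_\gamma|/L$ of them. If $|X_\gamma|\le L$, the shadow is a cube and $\mathcal A(U_\gamma)=1$. Otherwise $|U_\gamma|\le81|X_\gamma|/L\le|X_\gamma|/2$. ∎

**Lemma 5.2.** *Let $T$ be an even polynomial of degree at most $8$ on $\Delta^+$, invariant under reflection through the centre $x_0$. Suppose that its restriction to constant fields has no terms of degree $\le4$. Then, with $U=\bar\Delta^+$ and any $r>0$,*
$$\|T\circ S\|_{U,0,r}\le O(1)L^{-13/4}\|T\|_{\Delta^+,0,r}.$$

*Proof.* Write $S\Phi=\Psi_0+\Psi_1+\Psi_2$, where
$$\Psi_0=S\Phi(x_0),\qquad\Psi_1(x)=\sum_i(x-x_0)_i\,\partial_iS\Phi(x_0).$$
Summation along lattice paths in $\Delta^+$ expresses each letter of $\Psi_2$ through second derivatives of $S\Phi$ in $\Delta^+$, with coefficients of total modulus $O(1)$. So each letter of $\Psi_i$ on $\Delta^+$ is a linear form in $\Phi$ with $|\cdot|_U\le O(1)L^{-d_s-i}$.

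Let $T_{k,j}$ be the coefficient of $t^j$ in $T^{(k)}_0(\Psi_0+t\Psi_1+t^2\Psi_2)$. Substituting in a representation of $T_0^{(k)}$ gives
$$|T_{k,j}|_U\le O(1)L^{-kd_s-j}|T^{(k)}_0|_{\Delta^+}.$$
By hypothesis $T_{0,0}=T_{2,0}=T_{4,0}=0$. The reflection changes $\Psi_0+t\Psi_1$ into $\Psi_0-t\Psi_1$, so $T_{2,1}=0$. In all remaining terms $kd_s+j\ge13/4$, since $d_s\ge5/8$. ∎

**Lemma 5.3.** *If $V'$ is stable, then $\|\mathcal L_JR\|\le\frac14\|R\|$ for all admissible $R$. Also $|\mathcal L_1q|\le\frac14|q|$ for admissible polynomial activities $q$ of degree at most six.*

*Proof.* Fix $U$, $\varphi$ and $r\in[\ell,h]$. We always estimate the factors $J$ after rescaling. By Lemma 2.2,

$$\|J(Y)\circ S\|_{U,\varphi,r}=\|e^{-V'(Y/L)}\|_{U,\varphi,r}\le e^{c_0|U|}\qquad(Y\subset LU). \tag{5.4}$$

*Supports which are not cubes.* At most $L^3|U|26^{2k}$ $K$-pieces of volume $k$ have shadow $U$, and there are none unless $|U|\le27+k$. By (2.7), (2.8), (5.4) and Lemma 5.1, their contribution to $\|\mathcal L_JR\|$ is at most

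$$L^3\sum_{k\ge1}\big(O(1)A^{-1/2}\big)^k\|R\|\le O(1)L^{-1}\|R\|.$$

*Cubes.* The other terms of (4.1) occur only when $U=B^+$ is a cube. They come in $L^3$ pairs, one for each block $\Delta\subset LB$. Let $F=R^\sharp(\Delta^+)$, let $T$ be its Taylor polynomial of degree $8$, and let $F_*=\operatorname{Loc}R(\Delta)$. Before rescaling, the pair equals

$$J(LU\setminus\Delta^+)\Big\{(F-T)+(T-F_*)+\big(1-J(\Delta^+)\big)F_*\Big\}. \tag{5.5}$$

Put $\lambda=r+|\varphi|_U$. Use Lemma 2.1(c), then Lemma 2.1(d) with radii $L^{-d_s}r\le h/4$ and $h/2$, then (2.7) with $r=h$, and (2.1). This gives

$$\|(F-T)\circ S\|_{U,\varphi,r}\le O(1)L^{-9d_s}\lambda^9\,G(U,\varphi)^{1/2}\|R\|.$$

By (2.7) at $\varphi=0$, $r=\ell$, we have $\|T\|_{0,\lambda}\le(2\lambda/\ell)^9\|F\|_{0,\ell/2}\le O(1)\lambda^9\|R\|$. By (3.2), $\|F_*\|_{0,\lambda}\le4\|T\|_{0,\lambda}$. The polynomial $T-F_*$ satisfies the hypotheses of Lemma 5.2, by the definition of Loc. With Lemma 2.1(b) we get

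$$\|(T-F_*)\circ S\|_{U,\varphi,r}\le O(1)L^{-13/4}\lambda^9\|R\|.$$

Since $F_*$ has no terms of degree below two, $\|F_*\circ S\|_{U,\varphi,r}\le O(1)L^{-2d_s}\lambda^9\|R\|$. Apply Lemma 2.2 to $1-e^{-V'}=\int_0^1V'e^{-sV'}ds$ on the set $\Delta^+/L$, which has volume $27L^{-3}$. This gives

$$\|1-J(\Delta^+)\circ S\|_{U,\varphi,r}\le O(1)L^{-3}(1+|\varphi|_U/h)^4.$$

By (2.2), the rescaled bracket in (5.5) therefore has norm at most

$$O(1)L^{-13/4}\,W^9\,(1+|\varphi|_U/h)^{13}\,G(U,\varphi)^{1/2}\|R\|.$$

The set $U\setminus(\Delta^+/L)$ contains a block. So by (2.4) the prefactor in (5.5) absorbs the thirteenth power, at the price of another $O(1)G^{1/2}$. The $L^3$ pairs thus contribute $O(1)L^{-1/4}\|R\|$. Taking $L$ large proves the first claim.

For the second, repeat the argument at $\varphi=0$, $r=\ell$, $J=1$. Replace (2.7) by
$$\|q^\sharp(X)\|_{0,\ell/2}\le E(1+|\zeta|_X/\ell)^6\,\|q(X)\|_{0,\ell}\le O(1)2^{|X|}\|q(X)\|_{0,\ell}.$$
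Only the middle term of (5.5) is now present. ∎

**Lemma 5.4.** *The quantities $|q_n|$, $|a_n|$ and $|u_n-1/\bar g|$ are at most $c_L$.*

*Proof.* By (2.6) and Lemma 2.3, $|\sigma_n|\le c_L$. Lemma 5.3 gives $|q_{n+1}|\le\frac14|q_n|+c_L$, so $|q_n|\le c_L$. Contractions of letters by $\Gamma_n$ or $C_n$ are bounded by $c_L$. Hence $a_n$ and $\pi_n(q_n)$ are bounded too.

Let $C_{\ge n}(x)=L^{-2nd_s}C_n(x/L^n)$ on $\mathbb Z^3$. Then $L^{j\varepsilon}\beta_j=8\sum_x(C_{\ge j}^2-C_{\ge j+1}^2)$. Proposition 4.1 telescopes to

$$L^{n\varepsilon}u_n=\frac1{\bar g}+\sum_{j<n}L^{j\varepsilon}a_j=\frac1{\bar g}+8\sum_{x\in\mathbb Z^3}\big(C^2-C_{\ge n}^2\big)-L^{n\varepsilon}\pi_n(q_n). \tag{5.6}$$

The function $w=C-C_{\ge n}$ has finite support, and $\sum|w|\le c_LL^{n\alpha}$. The Fourier transforms $\hat w$ and $\hat C_{\ge n}$ are nonnegative, and their sum is $\hat C(p)=|p|^{-\alpha}(1+O(p^2))$, with $|p|$ Euclidean. Let $\int$ denote integration over $[-\pi,\pi]^3$ with measure $d^3p/(2\pi)^3$. Then $\int\hat C_{\ge n}=C_{\ge n}(0)\le c_LL^{-n(3-\alpha)}$. By Parseval's identity,

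$$\sum_x\big(C^2-C_{\ge n}^2\big)=\int\hat w\,(\hat C+\hat C_{\ge n})=\int\big(\hat C^2-\hat C_{\ge n}^2\big).$$

Recall that $2\alpha-3=\varepsilon$. The region $|p|\le L^{-n}$ contributes at most $2\sup\hat w\int_{|p|\le L^{-n}}\hat C\le c_LL^{n\varepsilon}$. On its complement,

$$\int_{|p|>L^{-n}}\hat C_{\ge n}^2\le O(1)L^{n\alpha}\int\hat C_{\ge n}\le c_LL^{n\varepsilon},\qquad\int_{|p|>L^{-n}}\hat C^2=\frac{L^{n\varepsilon}-1}{2\pi^2\varepsilon}+O(1).$$

Since $8/(2\pi^2\varepsilon)=1/\bar g$, equation (5.6) gives $|u_n-1/\bar g|\le c_L$. ∎

From now on $(g,R)\in\mathcal D_n$ and $|\mu|<\bar g^{7/4}$.

**Lemma 5.5.** *The potentials $V,\tilde V,V'$ are stable, and*

$$|k_j(R)|\le c_L\|R\|,\qquad|k_j(K)-k_j(R)-g^2k_j(q_n)|\le c_L\bar g^3,\qquad|k_j(K)|\le c_L\bar g^2.$$

*Proof.* By Lemma 5.4, $g/\bar g$ lies within $c_L\bar g$ of the disc with diameter $[2/3,2]$. The coefficient of $\tau$ in $V$ is at most $c_L\bar g$ in modulus. So $V$ is stable.

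The first bound follows from (3.2) and (2.7). On a cube $X$, Lemmas 2.1 and 2.2 give

$$\|q_n(e^{-V}-1)\|_{\zeta,\ell}\le e^{27c_0}\|q_n\|_{\zeta,\ell}\|V\|_{\zeta,\ell}\le c_L\bar g\,(1+|\zeta|_X)^{10}.$$

With (2.6) and (3.2) this proves the second bound, and the third follows. Stability of $\tilde V$ and $V'$ is now clear from (3.1). ∎

**Lemma 5.6.** *Let $m=1+\bar g^{-2}|\mu|+\bar g^{-11/4}\|R\|$. Then*

$$\big\|K'-\mathcal L_JR-L^{2\varepsilon}g^2q_{n+1}e^{-V'}\big\|\le c_L\,m\,\bar g^3.$$

*Proof.* Let $\omega=\bar gW^3$. Then $\bar g\le\omega\le1/h$. Since $m\le3h$, we also have $m\omega\le3$. For a functional $H(\Psi,\xi)$ on $X$, write $H\prec b$ if $[H]\le c_L\,b\,\hat G(X)$ for all $\varphi,\zeta$ and $r\in[\ell,h]$.

*1. Single pieces.* Suppose $|X|\le54$, and put $\Theta=1+|\zeta|_X/\ell+|\varphi|_X/h$. Say that a polynomial $H$ has *size* $b$ if $[H]\le c_L\,b\,\Theta^p$ for an absolute $p$. By (2.2), each letter of $\Psi$ has size $W$, and each letter of $\xi$ has size $1$.

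Let $I_s=\exp(-sV(X,\Psi+\xi)-(1-s)\tilde V(X,\Psi))$ for $0\le s\le1$. If $H$ has size $b$, then

$$HI_s\prec b. \tag{5.7}$$

Indeed one of $s$, $1-s$ is at least $\frac12$. Apply (2.4) to that factor of $I_s$, at $\varphi+\zeta$ or at $\varphi$ respectively. Bound the other factor by $e^{c_0|X|}$, and use (2.5).

On a block, $\partial_sI_s=-DI_s$, where

$$D=gv+\mu v_0+\operatorname{Loc}K,\qquad v_0=\int_\Delta\big(\tau(\Psi+\xi)-\tau(\Psi)\big)\,dx,\qquad ED=\operatorname{Loc}K.$$

The polynomial $gv$ has size $\omega$, and $g^2q_n(X,\Psi+\xi)$ has size $\omega^2$. By Lemma 5.5, $D-gv$ has size $m\omega^2$, and $\operatorname{Loc}K-\operatorname{Loc}R-g^2\operatorname{Loc}q_n$ has size $\omega^3$. Taylor's formula in $s$ and (5.7) give

$$P\prec\omega,\qquad P+gvJ\prec m\omega^2,\qquad P+\big(D-\tfrac12g^2v^2\big)J\prec m\omega^3,\qquad g^2q_n(I-J)\prec\omega^3. \tag{5.8}$$

In the last relation $q_n$ is evaluated at $\Psi+\xi$, and $q_n,I,J$ are taken on the same polymer.

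Moreover $\|R\|W^9\le m\omega^2$. By (2.7) and (5.7), for supports of any volume,

$$z_\gamma\prec A^{-|X_\gamma|}m\omega^2\ \text{ for $K$-pieces},\qquad z_\gamma\prec A^{-|X_\gamma|}\omega\ \text{ for all pieces}. \tag{5.9}$$

*2. Families of order at most two.* Consider the families in (3.3) which consist of one piece or of two $P$-pieces. Use (5.8) to make the following replacements in $E\prod z_\gamma$:

$$\begin{aligned}
EP(\Delta)&\ \longrightarrow\ J(\Delta)\big(\tfrac12g^2Ev(\Delta)^2-\operatorname{Loc}R(\Delta)-g^2\operatorname{Loc}q_n(\Delta)\big),\\
EP(\Delta_1)P(\Delta_2)&\ \longrightarrow\ g^2J(\Delta_1\cup\Delta_2)\,Ev(\Delta_1)v(\Delta_2),\\
K^\sharp(X)&\ \longrightarrow\ R^\sharp(X)+g^2J(X)q_n^\sharp(X).
\end{aligned}$$

The resulting terms add up exactly to

$$\mathcal L_JR+g^2(\mathcal L_1q_n+\sigma_n)e^{-V'}=\mathcal L_JR+L^{2\varepsilon}g^2q_{n+1}e^{-V'}.$$

Errors arise only from supports with at most 54 blocks. So they occur only for $|U|\le54$, and there are at most $c_L$ of them for each $U$. By (2.8) and (5.4), each has norm at most $c_Lm\omega^3G(U,\varphi)$, with $\omega$ now evaluated on $U$. Since $\omega^3=\bar g^3W^9$, this is the required bound.

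*3. The other families.* Such a family has $j\ge3$ pieces, or $j=2$ pieces of which at least one is a $K$-piece. Let $t\in[1/h,1]$. By (5.9), the product of its factors $\omega$ and $m\omega^2$ can be bounded by $m\omega^3t^{j-3}$. By Lemma 5.1,

$$\mathcal A(U)e^{(c_0+1)|U|}\le\prod_{\gamma\in\mathcal F}\big(Ae^{c_0+1}\big)^{|U_\gamma|}\le\prod_{\gamma\in\mathcal F}c_LA^{|X_\gamma|/2}.$$

Apply (2.8) and (5.4), and then drop every condition on $\mathcal F$ except that its roots lie in $LU$. The contribution of these families to the norm (2.3) at $U$ is at most

$$m\bar g^3t^{-3}e^{-|U|}\prod_{\gamma:\,\Delta_\gamma\subset LU}\Big(1+c_Lt\,(2A^{-1/2})^{|X_\gamma|}\Big)\le m\bar g^3t^{-3}e^{-|U|}e^{c_L't|U|}.$$

The last step uses the count in Lemma 5.1, and $c_L'\ge1$ depends only on $L$. Choose $t=1/c_L'$, which is allowed for small $\varepsilon$. ∎

*Proof of Theorem 5.1.* The first assertions are Lemma 5.4. Bounds (5.1) and (5.2) follow from (3.1) and Lemma 5.5.

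By Lemma 2.1(b), (2.2) and (2.4), at every scale and for every stable $V$,

$$\|q_n(X)e^{-V(X)}\|_{\varphi,r}\le c_LW^6G(X,\varphi)\qquad(\ell\le r\le h). \tag{5.10}$$

Also $|g'^2-L^{2\varepsilon}g^2|\le c_L\bar g^3$. Lemmas 5.3 and 5.6 therefore give

$$\|R'\|\le\tfrac14\|R\|+c_L\big(\bar g^3+\bar g|\mu|+\bar g^{1/4}\|R\|\big).$$

This implies (5.3) and $\|R'\|<\bar g^{5/2}$. By (5.1),

$$|1/g'-u_{n+1}|\le\frac{L^{-\varepsilon}}{2\bar g}+c_L\bar g^{1/2}<\frac1{2\bar g},$$

because $(1-L^{-\varepsilon})/\bar g$ is bounded below as $\varepsilon\to0$. Thus $(g',R')\in\mathcal D_{n+1}$.

Finally, $g'$, $\mu'$ and the Taylor coefficients of $R'(U)$ at any $\varphi$ are built from finitely many dominated Gaussian integrals of holomorphic functions of $(g,\mu,R)$. So they are holomorphic. The norm (2.3) is a supremum of moduli of finite linear combinations of such coefficients, and $f_n$ is bounded in that norm. Cauchy's estimates therefore hold in norm, and $f_n$ is holomorphic. ∎

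## 6. THE STABLE MANIFOLD AND THE GLOBAL TRAJECTORY

Let $M=\bar g^{7/4}$. Start the maps $f_n$ at any scale $k\ge0$, with $(g_k,R_k)\in\mathcal D_k$. By Theorem 5.1 the orbit continues, with $(g_n,R_n)\in\mathcal D_n$, as long as $|\mu_n|<M$. Call it *critical* if $|\mu_n|<M$ for all $n\ge k$.

**Theorem 6.1.** *Let $L$ be large and $\varepsilon>0$ small depending on $L$. There are holomorphic functions $\theta_n:\mathcal D_n\to\mathbb C$, with $|\theta_n|\le c_L\bar g^2$, such that the orbit of $(g_k,\mu_k,R_k)$ is critical if and only if $\mu_k=\theta_k(g_k,R_k)$. On a critical orbit, for all $n\ge k$,*

$$|\mu_n|\le c_L\bar g^2,\qquad\|R_n\|\le2^{k-n}\|R_k\|+c_L\bar g^3,\qquad\Big|\frac1{g_n}-\frac1{\bar g}-L^{-(n-k)\varepsilon}\Big(\frac1{g_k}-\frac1{\bar g}\Big)\Big|\le c_L. \tag{6.1}$$

*On the set $|g-\bar g|\le\bar g/4$, $\|R\|\le\bar g^{5/2}/2$, each $\theta_n$ has Lipschitz constant at most $c_L\bar g^2$ for the norm $\max(\bar g^{-1}|g|,\bar g^{-5/2}\|R\|)$.*

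*Proof.* We use Hadamard's graph transform; see [Sh]. Write $y=(g,R)$ and $\mu'=L^\alpha\mu+\rho_n(y,\mu)$, so that $|\rho_n|\le c_L\bar g^2\le M/2$.

Consider sequences $\theta=(\theta_n)$ of holomorphic functions on the $\mathcal D_n$ with $|\theta_n|\le M/2$. They form a complete metric space under the supremum over $n$ and $y$. Define

$$e_n(y,\mu)=\theta_{n+1}\big(y'(y,\mu)\big)-\rho_n(y,\mu),\qquad(\mathcal T\theta)_n(y)=L^{-\alpha}e_n\big(y,\theta_n(y)\big).$$

The function $e_n$ is holomorphic and bounded by $M$ for $|\mu|<M$. By Cauchy's estimate, $|\partial_\mu e_n|\le2$ for $|\mu|\le M/2$. So $\mathcal T$ maps the space into itself and has Lipschitz constant at most $3L^{-\alpha}<1$.

Let $\theta$ be its fixed point. The fixed point equation says that $\mu=\theta_n(y)$ implies $\mu'=\theta_{n+1}(y')$. Orbits which start on the graph are therefore critical. The equation also gives $\sup|\theta|\le L^{-\alpha}(\sup|\theta|+c_L\bar g^2)$, hence $|\theta_n|\le c_L\bar g^2$.

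Conversely, on a critical orbit $|\mu_n|\le2L^{-\alpha}M\le M/2$. The function
$$\mu\mapsto\mu'-\theta_{n+1}(y')=L^\alpha\mu-e_n(y,\mu)$$
vanishes at $\mu=\theta_n(y)$. Consequently

$$|\mu_{n+1}-\theta_{n+1}(y_{n+1})|\ge(L^\alpha-2)\,|\mu_n-\theta_n(y_n)|.$$

These distances are bounded, so they vanish.

The bound on $R_n$ follows by iterating (5.3). Insert it in (5.1) and iterate. The difference between $1/g_n-u_n$ and $L^{-(n-k)\varepsilon}(1/g_k-u_k)$ is then at most

$$c_L\bar g\,(1-L^{-\varepsilon})^{-1}+c_L\bar g^{1/2}\le c_L.$$

With $|u_n-1/\bar g|\le c_L$ this proves (6.1).

The set in the last assertion is convex. It lies at distance at least $1/20$ from the boundary of $\mathcal D_n$ in the stated norm, because $|g-\bar g|<3\bar g/10$ implies $|1/g-1/\bar g|<3/(7\bar g)$. Cauchy's estimate gives the Lipschitz bound. ∎

**Theorem 6.2.** *Let $L$ and $\varepsilon$ be as above, and let $2\bar g/3<g_0<2\bar g$. There is exactly one $\mu_0=\mu_c(g_0)$ for which the orbit of the model (0.1) is critical. The function $\mu_c$ is real analytic, and it has Lipschitz constant at most $c_L\bar g$ on $|g_0-\bar g|\le\bar g/4$. This orbit gives the polymer coordinates of the densities $\mathcal Z_n$, in the sense of Proposition 3.1. Its couplings are real, and for all $n\ge0$,*

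$$|g_n-\bar g|\le|g_0-\bar g|+c_L\bar g^2,\qquad g_n\ge\bar g/2,\qquad|\mu_n|\le c_L\bar g^2,$$

$$K_n=g_n^2q_ne^{-V_n}+R_n,\qquad|q_n|\le c_L,\qquad\|R_n\|\le c_L\bar g^3.$$

*Moreover $\limsup_{n\to\infty}|g_n-\bar g|\le c_L\bar g^2$.*

*Proof.* Initially $K_0=q_0=R_0=0$ and $(g_0,0)\in\mathcal D_0$. Put $\mu_c(g_0)=\theta_0(g_0,0)$.

Consider the operation which conjugates each bosonic coefficient and replaces its argument $\varphi$ by $\bar\varphi$. It fixes $\tau$, preserves the norms, and commutes with $E$. So it fixes $q_n$, the numbers $a_n,u_n$ are real, and it maps critical orbits to critical orbits. By uniqueness, $\mu_c(g_0)$ and all the $g_n,\mu_n$ are real.

By (6.1), $1/g_n$ is within $c_L$ of a convex combination of $1/g_0$ and $1/\bar g$, and this combination tends to $1/\bar g$. This gives the assertions about $g_n$. The others are contained in Theorems 5.1 and 6.1. ∎

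*Remark: comparison with [MS, Section 6].* The trajectory there satisfies $|g_n-\bar g|<\nu\bar g/4$ for a small $\nu=\nu(L)$, and $|\mu_n|<\bar g^{2-\delta}$. Its remainder is bounded by $\bar g^{3/4-\eta}$ in a large field norm and by $\bar g^{11/4-\eta}$ in a kernel norm. Here $\delta=\eta=1/64$.

Theorem 6.2 gives the first two bounds when $|g_0-\bar g|\le\nu\bar g/8$ and $\varepsilon$ is small. Taking $r=h$ in (2.3) gives the large field bound $c_L\bar g^{3/4}$. Taking $r=\ell$, $\varphi=0$ gives the kernel bound $c_L\bar g^3$. For large $\ell$ these norms control those of [MS], for three reasons:

- A product of letters is bounded by one on unit test functions with two derivatives in each argument.
- The regulator $G$ is smaller than their Sobolev regulator, by the inequality used in Lemma 2.3.
- $\sum_{X\supset\Delta}L^{5|X|}/\mathcal A(X)\le c_L$.

In [MS], $\bar g$ is defined as the fixed point of the limiting second order flow. By the proof of Lemma 5.4, the fixed point of $g\mapsto L^\varepsilon(g-\beta g^2)$ with $\beta=\lim\beta_n$ is $\frac{\pi^2}4\varepsilon(1+O(\varepsilon))$. The one loop prefactor is printed there as $4$ in Proposition 4.1 and as $2$ in Lemma 5.12. The value $8$ found above is the usual $O(n)$ coefficient $n+8$ at $n=0$.
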